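\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sJ}{\mathscr{J}}
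\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ps}{\llbracket t \rrbracket}
\newcommand{\ls}{(\!(t)\!)}

\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sep}{sep}

\title{Gorenstein measures and fantastacks via torus orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Satriano and Usatine that compares the motivic measure of a fantastack with the Gorenstein measure of its good moduli space. Up to measure zero, both arc spaces are disjoint unions of copies of the arc space of the dense torus. One stabilizer computation shows that on each copy the measure is a power of $\mathbb{L}$ times the motivic measure of the torus, and the theorem follows by comparing exponents. The proof uses no change of variables formula, and it applies to every measurable set of arcs of the stack.
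\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Batyrev's stringy Hodge numbers \cite{Batyrev} of a log-terminal variety $X$ are encoded in the Gorenstein measure $\mu^\Gor_X$, which Denef and Loeser \cite{DL} defined on the arc scheme $\sL(X)$. For quotient singularities, Yasuda \cite{Yasuda} computed this measure on a smooth Deligne--Mumford stack over $X$. Satriano and Usatine \cite{SU} proposed to treat worse singularities by means of smooth Artin stacks. They carried this out for fantastacks, a class of smooth toric stacks introduced in \cite{GS}.

In this paper we reprove their result by comparing the measures on the stack and on the variety with a third one, the motivic measure of their common dense torus.

\subsection{Conventions}

We work over an algebraically closed field $k$ of characteristic $0$, and $k'$ always denotes an arbitrary field extension of $k$. Toric varieties are normal and separated, and $0 \in \N$.

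\subsection{Conjectures}

Let $\cX$ be a smooth irreducible Artin stack whose good moduli space $\pi\colon \cX \to X$ is a log-terminal variety. Call $\pi$ \emph{small} if it is an isomorphism over a nonempty open subset of $X$ and its exceptional locus has codimension at least $2$ in $\cX$. Given a set $\cC \subset |\sL(\cX)|$ of arcs and a point $\varphi \in \sL(X)$ with residue field $k'$, let
\[
	\sep_{\pi,\cC}(\varphi) \in \N \cup \{\infty\}
\]
be the number of isomorphism classes of arcs $\Spec k'\ps \to \cX$ that lift $\varphi$ and belong to $\cC$. We write $\sep_\pi$ when $\cC = |\sL(\cX)|$.

The first conjecture of Satriano and Usatine \cite[Conjecture 1.1]{SU} concerns a small $\pi$ and a measurable $\cC$ for which $\sep_{\pi,\cC}$ is finite almost everywhere. It predicts that $\mu_\cX|_\cC$ pushes forward to $\sep_{\pi,\cC} \cdot \mu^\Gor_X$. The second \cite[Conjecture 1.2]{SU} predicts that almost every arc of $X$ lifts to $\cX$ if the stabilizers of $\cX$ are special, meaning that their torsors are Zariski locally trivial.

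\subsection{Main results}

We prove the first conjecture for fantastacks in the following form. All definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\cX$ be a fantastack with good moduli space $\pi\colon \cX \to X$, and suppose that $mK_X$ is Cartier, where $m \in \Z_{>0}$. Assume that $\pi$ is small or, more generally, combinatorially crepant. Let $\cC \subset |\sL(\cX)|$ be measurable.
\begin{enumerate}[(a)]
\item The fibers of $\sep_{\pi,\cC}$ are measurable, and $\mu_X(\sep_{\pi,\cC}^{-1}(\infty)) = 0$.
\item If $C \subset \sL(X)$ is measurable, then so is $\cC \cap \sL(\pi)^{-1}(C)$, and
\[
	\mu_\cX(\cC \cap \sL(\pi)^{-1}(C)) = \int_C \sep_{\pi,\cC} \diff\mu^\Gor_X \quad\text{in } \widehat{\sM}_k[\bL^{1/m}].
\]
\end{enumerate}
\end{theorem}

The case $\cC = |\sL(\cX)|$ is the main theorem of \cite{SU}, namely \cite[Theorem 1.7]{SU} together with its extension in \cite[Remark 1.8]{SU}.

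The proof runs as follows. Let $T$ be the dense torus, and let $\nu\colon \Z^r \to N$ be the lattice map defining $\cX$. Almost every arc of $X$ is uniquely of the form $t^w u$, with $w \in N$ and $u$ an arc of $T$. Almost every arc of $\cX$ is uniquely of the form $t^a u$ with $a \in \N^r$, and $\pi$ sends $t^a u$ to $t^{\nu(a)} u$. In these coordinates,
\[
	\diff\mu^\Gor_X(t^w u) = \bL^{-q_X(w)}\,\diff\mu_T(u) \qquad\text{and}\qquad \diff\mu_\cX(t^a u) = \bL^{-(a_1 + \dots + a_r)}\,\diff\mu_T(u),
\]
where $q_X$ is the piecewise linear function that equals $1$ on the primitive ray generators. Both formulas come from one statement about quotients of toric varieties, Theorem~\ref{thm:orbit}. Combinatorial crepancy says exactly that the exponents agree when $w = \nu(a)$.

The same coordinates give the second main result of \cite{SU} in a few lines.

\begin{theorem}[{\cite[Theorem 1.11]{SU}}]\label{thm:special}
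Let $\cX$ be a fantastack with good moduli space $\pi\colon \cX \to X$. If all stabilizers of $\cX$ are special, then $\sep_\pi^{-1}(0)$ is measurable and $\mu_X(\sep_\pi^{-1}(0)) = 0$.
\end{theorem}

\begin{remark}
We know of two earlier routes to \cite[Theorem 1.7]{SU}. The original proof \cite[Sections 4--8]{SU} determines the stacks that occur as fibers of $\sL_n(\pi)$ and deduces that the two measures are proportional over each orbit. It then finds the constant from two volume computations, one of which uses the change of variables formula for schemes.

The second route combines the count of lifts in \cite[Theorem 4.9]{SU} with the change of variables formula for Artin stacks, proved in \cite[Theorem 1.3]{SU2} and \cite[Corollary 1.11]{SU3}. That formula reaches far beyond the toric case, and its proof rests on deformation theory and on height functions of cotangent complexes.

Our proof uses neither the fibers of $\sL_n(\pi)$ nor any change of variables formula. From motivic integration it takes only the existence and elementary properties of the measure on a variety.
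\end{remark}

\begin{remark}
Several ingredients are due to others. The decomposition of the arc space of a toric variety into orbits is Ishii's \cite[Theorem 4.1]{Ishii}. Stapledon \cite{Stapledon} extended it to toric Deligne--Mumford stacks and used it to compute motivic integrals, and his is the closest precedent for our method. Formulas for total volumes as sums over orbits appear in \cite[Theorem 4.3]{Batyrev} and \cite{BM} for the stringy volume. For $\mu_X$ they appear in \cite[Section 10]{CG}, where our function $h$ is the order of a logarithmic Jacobian ideal. Comparison with Haar measure on the torus is also a standard device for toric varieties over local fields; see for example \cite{BT}.

From \cite{SU} we take the ideas of presenting a fantastack as a quotient by a torus (Section 7.2 there), of computing its measure on that presentation (Section 3), and of generating the ideal $\sJ_{X,m}$ by monomials (Section 6.1). The stabilizer in our Lemma~\ref{lem:orbit} also occurs in Section 5.1 there, where it is shown to be an affine space. We prove what we need of all these facts. The simplification comes from computing the dimension of that stabilizer and applying the result, for arbitrary measurable sets, both to $X$ and to an atlas of $\cX$.
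\end{remark}

\section{Preliminaries}\label{sec:prelim}

This section fixes the definitions, which agree with those of \cite{SU}, and lists the results that we quote.

\subsection{Motivic measures}

Let $\widehat{\sM}_k$ be the dimensional completion of $K_0(\mathbf{Var}_k)[\bL^{-1}]$, with its ultrametric norm $\Vert\Theta\Vert = \exp(\dim\Theta)$. Multiplication by $\bL^j$ scales norms by $\exp(j)$, and multiplication by the unit $1 - \bL^{-1}$ preserves them. In $\widehat{\sM}_k$, and in the finite free $\widehat{\sM}_k$-module $\widehat{\sM}_k[\bL^{1/m}]$, a series whose terms tend to $0$ converges and may be regrouped freely.

A constructible subset $Z$ of a finite type Artin stack with affine stabilizers has a class $\e(Z) \in \widehat{\sM}_k$. If a special group $H$, such as $\bG_m^i \times \bG_a^j$, acts on a finite type $k$-scheme $Z$, then by \cite[Propositions 1.1 and 1.4]{Ekedahl},
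\begin{equation}\label{eq:torsor}
	\e(Z) = \e(H)\e([Z/H]).
\end{equation}

Let $\cY$ be a variety or the stack quotient of a variety by a torus. Its jet stack $\sL_n(\cY)$ sends a $k$-algebra $B$ to $\cY(B[t]/(t^{n+1}))$. The set $|\sL(\cY)|$ consists of the arcs $\Spec k'\ps \to \cY$, up to isomorphism and extension of $k'$, and $\theta_n\colon |\sL(\cY)| \to |\sL_n(\cY)|$ is truncation. For varieties we omit the bars.

\begin{definition}
A \emph{cylinder} is a set $\cC = \theta_l^{-1}(Z)$ with $Z \subset |\sL_l(\cY)|$ constructible. Its measure is
\[
	\mu_\cY(\cC) = \lim_{n \to \infty} \e(\theta_n(\cC))\,\bL^{-(n+1)\dim\cY}.
\]
An \emph{$\varepsilon$-approximation} of a set $\cC \subset |\sL(\cY)|$ consists of a cylinder $\cB$ and a family of cylinders $\cB^i$, with $\Vert\mu_\cY(\cB^i)\Vert < \varepsilon$, that covers the symmetric difference of $\cC$ and $\cB$. The set $\cC$ is \emph{measurable} if it has an $\varepsilon$-approximation for every $\varepsilon > 0$. In that case $\mu_\cY(\cC)$ is the unique element with $\Vert\mu_\cY(\cC) - \mu_\cY(\cB)\Vert < \varepsilon$ for all $\varepsilon$ and all $\varepsilon$-approximations $(\cB, (\cB^i))$.
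\end{definition}

For a variety $Y$ we use the following facts from \cite{CLNS}.
\begin{enumerate}
\item[(M1)] The truncations of a cylinder are constructible, and $\mu_Y$ is well defined on cylinders and on measurable sets (Chapter 5, Corollary 1.5.7; Chapter 6, Theorems 2.5.1 and 3.3.2).
\item[(M2)] Measurable sets form a Boolean algebra, and $\Vert\mu_Y(C)\Vert \leq \Vert\mu_Y(D)\Vert$ for measurable $C \subset D$ (Chapter 6, Proposition 3.2.8 and Corollary 3.3.5).
\item[(M3)] If a measurable set $C$ is a countable disjoint union of measurable sets $C_i$, then $\sum_i \mu_Y(C_i)$ converges to $\mu_Y(C)$ (Chapter 6, Proposition 3.4.3).
\item[(M4)] If $Z \subsetneq Y$ is closed, then $\sL(Z)$ is measurable of measure $0$ (Chapter 6, Proposition 2.3.1).
\end{enumerate}
For the stacks that we consider, the existence of $\mu_\cY$ will come out of the proofs. If $T$ is a torus, then $\mu_T(\sL(T)) = (1 - \bL^{-1})^{\dim T}$, so by (M2) all values of $\mu_T$ have norm at most $1$.

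Suppose that $Y$ is log-terminal of dimension $d$ and that $mK_Y$ is Cartier. The image of $(\Omega^d_Y)^{\otimes m} \to \cO_Y(mK_Y)$ is $\sJ_{Y,m}\cO_Y(mK_Y)$ for a unique ideal sheaf $\sJ_{Y,m}$. For a measurable set $C$ and a function $f\colon \sL(Y) \to \N \cup \{\infty\}$ with measurable fibers, one defines
\[
	\mu^\Gor_Y(C) = \sum_{j \in \N} \bL^{j/m}\mu_Y\bigl(C \cap \ord_{\sJ_{Y,m}}^{-1}(j)\bigr), \qquad \int_C f\,\diff\mu^\Gor_Y = \sum_{j \in \N} j\,\mu^\Gor_Y(C \cap f^{-1}(j)).
\]

\subsection{Toric varieties and fantastacks}\label{subsec:fanta}

For a toric variety $Y$, let $T_Y$ be its torus, let $M_Y$ and $N_Y$ be the character and cocharacter lattices, and let $W_Y \subset N_Y$ be the set of lattice points in the support of the fan. We write $\chi^p$ for the monomial of $p \in M_Y$ and $U_\sigma$ for the affine chart of a cone $\sigma$.

If $mK_Y$ is Cartier, then $Y$ is log-terminal, and there is a unique function $q_Y$ on the support of the fan that is linear on each cone and equals $1$ on each primitive ray generator. On each cone, $mq_Y$ is given by an element of $M_Y$. Only finitely many $w \in W_Y$ have $q_Y(w)$ below any given bound.

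\begin{definition}
Let $X$ be a toric variety with torus $T$. Let $v_1, \dots, v_r \in W_X$ span $N_X \otimes \Q$, and assume that each ray of the fan is spanned by some $v_i$. We write $\nu$ both for the map $\Z^r \to N_X$, $e_i \mapsto v_i$, and for the induced surjection $\bG_m^r \to T$. Let $G$ be the kernel of this surjection. Let $\widetilde{X} \subset \bA^r$ be the open toric subvariety of points $x$ such that $\{v_i \mid x_i = 0\}$ is contained in a cone of the fan of $X$. The associated \emph{fantastack} is $\cX = [\widetilde{X}/G]$.

The toric morphism $\widetilde{\pi}\colon \widetilde{X} \to X$ given by $\nu$ induces the good moduli space map $\pi\colon \cX \to X$ \cite[Example 6.24]{GS}. When $K_X$ is $\Q$-Cartier, $\pi$ is called \emph{combinatorially crepant} if $q_X(v_i) = 1$ for all $i$.
\end{definition}

The group $G$ may be disconnected, so we use another presentation. The kernel of the map $\bG_m^r \times T \to T$, $(g,s) \mapsto \nu(g)s$, is the torus $K = \{(g, \nu(g)^{-1})\} \cong \bG_m^r$. It acts transitively on the second factor of $\widetilde{X} \times T$, with stabilizer $G$. Therefore
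\begin{equation}\label{eq:presentation}
	\cX = [(\widetilde{X} \times T)/K], \quad\text{and $\pi$ is induced by } (x,s) \mapsto s \cdot \widetilde{\pi}(x).
\end{equation}

\section{Motivic measure and torus orbits}\label{sec:orbits}

Throughout this section, $Y$ is a toric variety of dimension $d$, $K \subset T_Y$ is a subtorus, $\cY = [Y/K]$, and $T = T_Y/K$ is the dense torus of $\cY$. We will express $\mu_\cY$ in terms of $\mu_T$. The case of trivial $K$ will be applied to $X$, and the case \eqref{eq:presentation} to $\cX$.

Every point of $T_Y(k'\ls) = \Hom(M_Y, k'\ls^\times)$ can be written uniquely as
\[
	t^w u\colon p \mapsto t^{\langle w,p\rangle}u(p), \qquad w \in N_Y,\ u \in T_Y(k'\ps).
\]
It extends to an arc of $U_\sigma$ exactly when $w \in \sigma$. Hence it extends to an arc of $Y$, necessarily unique, exactly when $w \in W_Y$. Since $K$-torsors over the local ring $k'\ps$ are trivial, the isomorphism classes in $\cY(k'\ps)$ form the set $Y(k'\ps)/K(k'\ps)$. Dividing by $K(k'\ps)$, we obtain a bijection
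\begin{equation}\label{eq:coords}
	W_Y \times T(k'\ps) \xrightarrow{\ \sim\ } \{\text{arcs in $\cY(k'\ps)$ with generic point in $T$}\}/\cong, \qquad (w,u) \mapsto t^w u.
\end{equation}
It commutes with extension of $k'$, so it also gives an injection $W_Y \times \sL(T) \to |\sL(\cY)|$. The \emph{slices} of a set $\cC \subset |\sL(\cY)|$ are the sets
\[
	\cC_w = \{u \in \sL(T) \mid t^w u \in \cC\}, \qquad w \in W_Y.
\]

For each $w \in W_Y$, fix a cone $\sigma$ of the fan containing $w$ and a finite generating set $S$ of the monoid $\sigma^\vee \cap M_Y$. Then $S$ generates $M_Y$ as a group, and we set
\[
	h_Y(w) = \min\{\langle w, p_1 + \dots + p_d\rangle \mid p_1, \dots, p_d \in S \text{ linearly independent}\} \in \N.
\]

\begin{theorem}\label{thm:orbit}
A set $\cC \subset |\sL(\cY)|$ is measurable if and only if all of its slices are measurable. In that case,
\begin{equation}\label{eq:orbit}
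	\mu_\cY(\cC) = \sum_{w \in W_Y} \bL^{-h_Y(w)}\mu_T(\cC_w).
\end{equation}
\end{theorem}

We prove two lemmas about cylinders and then pass to measurable sets.

\subsection{Cylinders}

The first lemma concerns $Y$ itself, so its slices are subsets of $\sL(T_Y)$.

\begin{lemma}\label{lem:orbit}
Let $w \in W_Y$. If $C \subset \sL(Y)$ is a cylinder, then so is $C_w$. If $A \subset \sL(T_Y)$ is a cylinder, then so is $t^w A \subset \sL(Y)$, and
\[
	\mu_Y(t^w A) = \bL^{-h_Y(w)}\mu_{T_Y}(A).
\]
\end{lemma}

\begin{proof}
The algebraic group $\sL_n(T_Y)$ acts on $\sL_n(Y)$. Let $\iota_n\colon \sL_n(T_Y) \to \sL_n(Y)$ be the orbit map of $\theta_n(t^w)$, so that $\iota_n(\theta_n(u)) = \theta_n(t^w u)$. If $C = \theta_n^{-1}(Z)$, then $C_w = \theta_n^{-1}(\iota_n^{-1}(Z))$. This proves the first claim.

Let $H_n$ be the stabilizer of $\theta_n(t^w)$. As $k$ has characteristic $0$, the group $H_n$ is reduced, and $\iota_n$ identifies $\sL_n(T_Y)/H_n$ with a locally closed subvariety of $\sL_n(Y)$. Choose $c \in \N$ with $c \geq \langle w,p\rangle$ for all $p \in S$, and let $n \geq c$. With $R = k\ps$ and $R_n = R/(t^{n+1})$, we have
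\[
	H_n(k) = \{g \in \Hom(M_Y, R_n^\times) \mid t^{\langle w,p\rangle}(g(p) - 1) = 0 \text{ for all } p \in S\}.
\]
Since $S$ generates $M_Y$, each such $g$ satisfies
\begin{equation}\label{eq:deep}
	g \equiv 1 \pmod{t^{n+1-c}}.
\end{equation}
The logarithm is an isomorphism of algebraic groups $1 + tR_n \to tR_n$, and $\log x$ is a unit multiple of $x - 1$. It therefore identifies $H_n$ with the vector group $\Hom_R(Q, tR_n)$, where
\[
	Q = (M_Y \otimes R)\Big/\sum_{p \in S} R \cdot (p \otimes t^{\langle w,p\rangle}).
\]
The $d \times d$ minors of this presentation are the elements $\det(p_1, \dots, p_d)\,t^{\langle w, p_1 + \dots + p_d\rangle}$ with $p_i \in S$. By Smith normal form, $Q \cong \bigoplus_i R/(t^{j_i})$ with $\sum_i j_i = h_Y(w)$. Because $t^c$ kills $Q$, each $j_i$ is at most $n$. As $tR_n \cong R/(t^n)$, we conclude that
\[
	H_n \cong \bG_a^{h_Y(w)}.
\]

Now let $A$ be the preimage of a constructible subset of $\sL_l(T_Y)$, and let $n \geq l + c$. Then $A_n = \theta_n(A)$ is the preimage of the same subset in $\sL_n(T_Y)$, so it is $H_n$-stable by \eqref{eq:deep}. Hence $\theta_n(t^w A) = \iota_n(A_n)$ is constructible, its preimage under $\iota_n$ is $A_n$, and \eqref{eq:torsor} gives
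\begin{equation}\label{eq:class}
	\e(\theta_n(t^w A)) = \bL^{-h_Y(w)}\e(A_n).
\end{equation}
An arc whose $n$-jet lies in $\iota_n(A_n)$ factors through $U_\sigma$, and $\chi^p$ has order $\langle w,p\rangle$ along it for all $p \in S$, because $n \geq c$. Such an arc is therefore $t^w u$ for some $u$, and $\theta_n(u) \in \iota_n^{-1}(\iota_n(A_n)) = A_n$ gives $u \in A$. Thus $t^w A = \theta_n^{-1}(\iota_n(A_n))$ is a cylinder. To obtain its measure, multiply \eqref{eq:class} by $\bL^{-(n+1)d}$ and let $n \to \infty$.
\end{proof}

Set $\kappa = (1 - \bL^{-1})^{\dim K}$.

\begin{lemma}\label{lem:quotient}
Let $C \subset \sL(Y)$ be the preimage of a set $\cC \subset |\sL(\cY)|$. Then $\cC$ is a cylinder if and only if $C$ is, and in that case $\mu_\cY(\cC) = \kappa^{-1}\mu_Y(C)$.
\end{lemma}

\begin{proof}
For any $k$-algebra $B$, a $K$-torsor over $B[t]/(t^{n+1})$ is trivial Zariski locally on $\Spec B$. Hence $\sL_n(\cY) = [\sL_n(Y)/\sL_n(K)]$. The set $\theta_n(C)$ maps onto $\theta_n(\cC)$ because arcs of $\cY$ lift to $Y$. It is $\sL_n(K)$-stable because jets of $K$ lift to arcs of $K$. So it is the full preimage of $\theta_n(\cC)$.

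If $\cC$ is a cylinder, then clearly so is $C$. Suppose that $C$ is a cylinder. Then $\theta_n(C)$ is stable and constructible by (M1), hence a finite disjoint union of stable locally closed sets. So $\theta_n(\cC)$ is constructible. For large $n$ we have $C = \theta_n^{-1}(\theta_n(C))$, and therefore $\cC = \theta_n^{-1}(\theta_n(\cC))$ is a cylinder. Finally, $\sL_n(K) \cong K \times \bG_a^{n\dim K}$ is special, so \eqref{eq:torsor} gives
\[
	\e(\theta_n(C)) = \kappa\,\bL^{(n+1)\dim K}\e(\theta_n(\cC)).
\]
Multiply by $\bL^{-(n+1)d}$ and let $n \to \infty$.
\end{proof}

\subsection{Measurable sets}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Write $h = h_Y$. Lemma~\ref{lem:quotient} applies both to $\cY = [Y/K]$ and to $T = [T_Y/K]$. Together with Lemma~\ref{lem:orbit}, it shows that the slices of a cylinder in $|\sL(\cY)|$ are cylinders, and that $t^w A \subset |\sL(\cY)|$ is a cylinder for every cylinder $A \subset \sL(T)$.

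Suppose first that $\cC$ is a cylinder, with preimage $C \subset \sL(Y)$. Then $C_w \subset \sL(T_Y)$ is the preimage of $\cC_w$. The set $C$ is the disjoint union of the cylinders $t^w C_w$ and of $C \cap \sL(Y \setminus T_Y)$, which has measure $0$ by (M2) and (M4). The two lemmas give
\[
	\mu_Y(C) = \kappa\,\mu_\cY(\cC) \qquad\text{and}\qquad \mu_Y(t^w C_w) = \kappa\,\bL^{-h(w)}\mu_T(\cC_w).
\]
So (M3) proves \eqref{eq:orbit} for $\cC$, and (M2) proves
\begin{equation}\label{eq:bound}
	\Vert\mu_T(\cC_w)\Vert \leq \exp(h(w))\,\Vert\mu_\cY(\cC)\Vert.
\end{equation}
The convergence of \eqref{eq:orbit} for $\cC = |\sL(\cY)|$ shows that only finitely many $w$ have $h(w)$ below any given bound. Hence the series in \eqref{eq:orbit} converges for every set with measurable slices.

Next let $\cC$ be measurable, and let $(\cB, (\cB^i))$ be any $\varepsilon$-approximation of it. By \eqref{eq:bound}, $(\cB_w, (\cB^i_w))$ is an $\exp(h(w))\varepsilon$-approximation of $\cC_w$. As $\varepsilon$ is arbitrary, $\cC_w$ is measurable. Moreover
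\[
	\bigl\Vert\bL^{-h(w)}\bigl(\mu_T(\cC_w) - \mu_T(\cB_w)\bigr)\bigr\Vert < \varepsilon.
\]
Summing over $w$, we see that the right side of \eqref{eq:orbit} differs from $\mu_\cY(\cB)$ by an element of norm less than $\varepsilon$. This is the property that defines $\mu_\cY(\cC)$.

Conversely, suppose that every $\cC_w$ is measurable, and let $\varepsilon > 0$. The set $V = \{w \mid \exp(-h(w)) \geq \varepsilon\}$ is finite, so the complement $\cE$ of $\bigcup_{w \in V} t^w\sL(T)$ is a cylinder. For each $w \in V$, choose an $\varepsilon$-approximation $(A^w, (A^{w,i}))$ of $\cC_w$. The symmetric difference of $\cC$ and the cylinder $\bigcup_{w \in V} t^w A^w$ is covered by $\cE$ and the cylinders $t^w A^{w,i}$. By \eqref{eq:orbit} for cylinders and the inequality $h \geq 0$, the measures of these all have norm less than $\varepsilon$. Thus $\cC$ is measurable.
\end{proof}

\section{Gorenstein measure and torus orbits}

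In this section we show that passing from $\mu_Y$ to $\mu^\Gor_Y$ replaces $h_Y$ by $q_Y$.

\begin{proposition}\label{prop:gor}
Let $Y$ be a toric variety with $mK_Y$ Cartier. For every measurable $C \subset \sL(Y)$,
\[
	\mu^\Gor_Y(C) = \sum_{w \in W_Y} \bL^{-q_Y(w)}\mu_{T_Y}(C_w).
\]
If $Y$ is smooth, then $h_Y = q_Y$ on $W_Y$.
\end{proposition}

\begin{proof}
Let $w \in W_Y$, and let $d$, $\sigma$ and $S$ be as in Section~\ref{sec:orbits}. Choose a basis $b_1, \dots, b_d$ of $M_Y$ and set $\omega = \diff\log\chi^{b_1} \wedge \dots \wedge \diff\log\chi^{b_d}$. This form generates $\Omega^d_{T_Y}$ and has a simple pole along every boundary divisor. So if $p_0 \in M_Y$ agrees with $mq_Y$ on $\sigma$, then $\chi^{p_0}\omega^{\otimes m}$ generates $\cO_Y(mK_Y)$ on $U_\sigma$. On the other hand, $\Omega^d_{U_\sigma}$ is generated by the forms $\diff\chi^{p_1} \wedge \dots \wedge \diff\chi^{p_d}$ with $p_i \in S$, which restrict on $T_Y$ to
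\[
	\det(p_1, \dots, p_d)\,\chi^{p_1 + \dots + p_d}\,\omega.
\]
Hence $\sJ_{Y,m} = \chi^{-p_0}I^m$ on $U_\sigma$, where $I$ is generated by the monomials $\chi^{p_1 + \dots + p_d}$ with $p_1, \dots, p_d \in S$ linearly independent. It follows that
\[
	\ord_{\sJ_{Y,m}}(t^w u) = m\,(h_Y(w) - q_Y(w)) \qquad\text{for all } u \in \sL(T_Y).
\]
The formula now follows by applying Theorem~\ref{thm:orbit}, with $K$ trivial, to each term in the definition of $\mu^\Gor_Y(C)$. If $Y$ is smooth, then $\sJ_{Y,m} = \cO_Y$, so $h_Y = q_Y$.
\end{proof}

\section{Comparing the two measures: proof of Theorem~\ref{thm:main}}

Let $\cX$ be a fantastack, with notation as in Section~\ref{subsec:fanta}. We apply the preceding sections to $X$ and to the presentation \eqref{eq:presentation}. Both $X$ and $\cX$ have dense torus $T$. The toric variety $Y = \widetilde{X} \times T$ is smooth with primitive ray generators $e_1, \dots, e_r$, and $W_Y$ is identified with
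\[
	\widetilde{W} = \{a \in \N^r \mid \text{the $v_i$ with $a_i > 0$ lie in a common cone of the fan of $X$}\}.
\]
By Proposition~\ref{prop:gor}, $h_Y(a) = q_Y(a) = |a|$, where $|a| = a_1 + \dots + a_r$. Evaluating the map in \eqref{eq:presentation} at the generic point of an arc gives
\begin{equation}\label{eq:pi}
	\sL(\pi)(t^a u) = t^{\nu(a)}u \qquad\text{for } a \in \widetilde{W},\ u \in T(k'\ps).
\end{equation}

\begin{lemma}\label{lem:small}
If all $v_i$ are nonzero, then $\pi^{-1}(T) = T$. If $\pi$ is small, then each $v_i$ is a primitive ray generator.
\end{lemma}

\begin{proof}
Let $\xi$ be the generic point of the divisor $\{x_i = 0\}$ of $\widetilde{X}$. Then $\ord_\xi(\widetilde{\pi}^*\chi^p) = \langle v_i,p\rangle$ for all $p \in M_X$. If $v_i \neq 0$, some character is not a unit at $\xi$, so the divisor maps into $X \setminus T$. This proves the first claim.

If $\pi$ is small, then it is an open immersion near the image of $\xi$ in $\cX$. So $\xi$ has trivial stabilizer and $\widetilde{\pi}$ is smooth at $\xi$. The first fact forces $v_i \neq 0$, since otherwise the $i$th factor of $\bG_m^r$ would lie in $G$ and fix $\xi$. Thus $\widetilde{\pi}(\xi) \notin T$. By flatness $\widetilde{\pi}(\xi)$ has codimension at most $1$, so it is the generic point of a boundary divisor $D$. By smoothness, $\ord_D(\chi^p) = \ord_\xi(\widetilde{\pi}^*\chi^p) = \langle v_i,p\rangle$ for all $p$. This says that $v_i$ is the primitive generator of the ray of $D$.
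\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:small}, under either hypothesis we have $q_X(v_i) = 1$ for all $i$, and $\pi^{-1}(T) = T$. Since $q_X$ is linear on cones,
\begin{equation}\label{eq:crepant}
	q_X(\nu(a)) = |a| \qquad\text{for all } a \in \widetilde{W}.
\end{equation}
In particular, $F(w) = \{a \in \widetilde{W} \mid \nu(a) = w\}$ is finite for each $w \in W_X$.

Because $\pi^{-1}(T) = T$, every lift of an arc $t^w u$ of $X$ has its generic point in $T$. By \eqref{eq:coords} and \eqref{eq:pi}, which hold over every field $k'$, the isomorphism classes of lifts are exactly the $t^a u$ with $a \in F(w)$, and these are distinct. Therefore
\begin{equation}\label{eq:sep}
	\sep_{\pi,\cC}(t^w u) = \#\{a \in F(w) \mid u \in \cC_a\}.
\end{equation}

(a) For $j \in \N \cup \{\infty\}$, let $E^j = \sep_{\pi,\cC}^{-1}(j)$. By \eqref{eq:sep}, the slice $E^j_w$ is a Boolean combination of the finitely many sets $\cC_a$ with $a \in F(w)$, and it is empty if $j > \#F(w)$. The sets $\cC_a$ are measurable by Theorem~\ref{thm:orbit} for $\cX$. So by Theorem~\ref{thm:orbit} for $X$, each $E^j$ is measurable and $\mu_X(E^\infty) = 0$.

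(b) By \eqref{eq:pi}, the slices of $\cC \cap \sL(\pi)^{-1}(C)$ are the measurable sets $\cC_a \cap C_{\nu(a)}$. So this set is measurable by Theorem~\ref{thm:orbit}, and
\begin{align*}
	\mu_\cX(\cC \cap \sL(\pi)^{-1}(C))
	&= \sum_{a \in \widetilde{W}} \bL^{-|a|}\mu_T(\cC_a \cap C_{\nu(a)}) && \text{by Theorem~\ref{thm:orbit}}\\
	&= \sum_{w \in W_X} \bL^{-q_X(w)} \sum_{a \in F(w)} \mu_T(\cC_a \cap C_w) && \text{by \eqref{eq:crepant}}\\
	&= \sum_{w \in W_X} \bL^{-q_X(w)} \sum_{j \in \N} j\,\mu_T(E^j_w \cap C_w) && \text{by \eqref{eq:sep} and finite additivity}\\
	&= \sum_{j \in \N} j\,\mu^\Gor_X(E^j \cap C) && \text{by Proposition~\ref{prop:gor}}.
\end{align*}
The two sums may be exchanged in the last step because the terms of the double series tend to $0$. Indeed, each $w$ contributes finitely many nonzero terms, each of which is $\bL^{-q_X(w)}$ times an element of norm at most $1$. The last line is $\int_C \sep_{\pi,\cC}\diff\mu^\Gor_X$ by definition.
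\end{proof}

\begin{remark}
In the combinatorially crepant case, the assumption that the $v_i$ span $N_X \otimes \Q$ serves only to establish \eqref{eq:presentation}. If we drop it and take \eqref{eq:presentation} as the definition of $\cX$, the same proof covers products of fantastacks with tori. In particular it covers the canonical stack of every $\Q$-Gorenstein toric variety.
\end{remark}

\section{Lifting arcs: proof of Theorem~\ref{thm:special}}

We keep the notation of the previous section. Here $X$ need not be $\Q$-Gorenstein.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
It suffices to show that $\nu\colon \widetilde{W} \to W_X$ is surjective. Indeed, all slices of $\sep_\pi^{-1}(0)$ are then empty by \eqref{eq:pi}, and Theorem~\ref{thm:orbit} applies.

Let $w \in W_X$ lie in the cone $\sigma$. This cone is generated by the $v_i$ that it contains. By Carath\'eodory's theorem, $w = \sum_{i \in J} a_i v_i$ with $a_i \in \Q_{\geq 0}$, where the $v_i$ for $i \in J$ lie in $\sigma$ and are linearly independent. The point with $x_i = 0$ for $i \in J$ and $x_i = 1$ otherwise belongs to $\widetilde{X}$, and its stabilizer is $G \cap \bG_m^J$. This group is finite by linear independence and connected because it is special, so it is trivial.

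Let $n$ be a common denominator of the $a_i$, and let $\zeta \in k$ be a primitive $n$th root of unity. Viewing $w$ as a cocharacter, we see that $\nu$ sends $(\zeta^{na_i})_{i \in J} \in \bG_m^J$ to $w(\zeta^n) = 1$. Hence $\zeta^{na_i} = 1$, that is, $a_i \in \N$, for all $i \in J$. Setting $a_i = 0$ for $i \notin J$ gives $a \in \widetilde{W}$ with $\nu(a) = w$.
\end{proof}

\end{document}
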